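\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\ue}{u^\eps}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\weaklystar}{\stackrel{*}{\rightharpoonup}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Navier-Stokes: vanishing stabilization and suitability]{The variational approach to Navier-Stokes: vanishing stabilization and suitability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q30, 76D05, 35A15}
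\keywords{Navier-Stokes system, WIDE functionals, inner variations, suitable weak solutions}

\begin{abstract}
We prove that minimizers of the unstabilized Weighted Inertia-Dissipation-Energy (WIDE) functionals for incompressible viscous flow converge, up to subsequences, to Leray-Hopf solutions. This answers a question of Ortiz, Schmidt, and Stefanelli, whose theorem requires a stabilization parameter $\sigma>1/8$. Our result holds for all $\sigma\ge0$, in every dimension and on every bounded open set, and gives the strong energy inequality. In three dimensions and for every $\sigma>0$ we also prove the local energy inequality for the limits and identify its defect measure.
\end{abstract}

\maketitle
\tableofcontents

%--------------------------------------------------------------------------
\section{Introduction}

The velocity $u:\Omega\times(0,\infty)\to\R^n$ of an incompressible fluid of viscosity $\nu>0$, adhering to the walls of a container $\Omega\subset\R^n$, is governed by the Navier-Stokes system
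\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=0,\qquad \div u=0.
\end{equation}
{\sc Ortiz, Schmidt, \& Stefanelli} \cite{OSS} proposed to solve \eqref{NS} by minimizing the {\it Weighted Inertia-Dissipation-Energy} (WIDE) functionals
\begin{equation}\label{I}
I^\eps(u)=\int_0^\infty\!\!\int_\Omega \e^{-t/\eps}\Big\{\frac12|\partial_tu+u\cdot\nabla u|^2+\frac\sigma2|u\cdot\nabla u|^2+\frac{\nu}{2\eps}|\nabla u|^2\Big\}\,dx\,dt
\end{equation}
over solenoidal trajectories and letting $\eps\to0$. Throughout, we write
\begin{equation}\label{ab}
a=\partial_tu+u\cdot\nabla u,\qquad b=u\cdot\nabla u
\end{equation}
for the acceleration and its convective part. A minimizer formally solves
\[
a-\nu\Delta u+\nabla p=\eps\big(\partial_ta+u\cdot\nabla(a+\sigma b)-(\nabla u)^\top(a+\sigma b)\big),
\]
which is an elliptic-in-time perturbation of \eqref{NS}.

The first and the last term in \eqref{I} represent inertia and dissipation. The middle one is an artificial stabilization. The main theorem of \cite{OSS} states that, for $n=3$, $\Omega$ bounded and Lipschitz, and $\sigma>1/8$, minimizers converge along a subsequence to a weak solution which satisfies the energy inequality from time $0$. The case $\sigma=0$, which is the one delivered by the mechanical derivation, is posed there as an open problem. We solve this problem and sharpen the conclusion, showing that
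\begin{center}
\begin{minipage}{0.85\linewidth}
\vspace{2mm}
For every $\sigma\ge0$, minimizers of $I^\eps$ converge along subsequences to Leray-Hopf solutions with the strong energy inequality (Theorem \ref{thm:main}). For $n=3$ and every $\sigma>0$, all limits satisfy the local energy inequality (Theorem \ref{thm:suit}).
\vspace{2mm}
\end{minipage}
\end{center}

The WIDE method for evolutions with inertia originates in a conjecture of {\sc De Giorgi} \cite{DG}, and was brought to dissipative systems in mechanics by {\sc Mielke \& Ortiz} \cite{MO}. A survey is given by {\sc Stefanelli} \cite{St}. For fluids, the result of \cite{OSS} was extended by {\sc Bathory \& Stefanelli} \cite{BS} to shear-thickening laws and outflow conditions, and by {\sc Lienstromberg, Schiffer, \& Schubert} \cite{LSS} to power laws with exponent above $2n/(n+2)$ on the torus. These papers stabilize by a higher power of the velocity gradient, and in \cite{LSS} a stabilizer is regarded as necessary in the three-dimensional Newtonian case.

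Solutions satisfying the local energy inequality are called {\it suitable}. Their existence is classical, and they are the subject of the partial regularity theory of {\sc Caffarelli, Kohn, \& Nirenberg} \cite{CKN}. Whether a given approximation produces them has to be decided case by case, see {\sc Guermond} \cite{Gu} for finite elements and {\sc Berselli \& Spirito} \cite{BeSp} for the Voigt model. To our knowledge, no such result was available for \eqref{I}, for any value of $\sigma$.

Several of our tools come from earlier work. Estimating WIDE minimizers through reparametrizations of time and iterated exponential averages is the idea of {\sc Serra \& Tilli} \cite{ST1,ST2}, developed for wave equations. We transfer it to the Eulerian description of a fluid. The existence proof and the dual estimate follow \cite{OSS}, the latter going back to {\sc Lions} \cite{Li}. For the local energy inequality we use the compensated integrability theorem of {\sc Serre} \cite{Se}. Smoothing a competitor next to well-chosen spheres is familiar from problems with nonstandard growth, see {\sc Fonseca \& Mal\'y} \cite{FM} and {\sc Bella \& Sch\"affner} \cite{BeSc}, and divergence-preserving mollifiers of variable radius are used, e.g., in \cite{CW}. Our solenoidal localization is related to the treatment of the pressure by {\sc Wolf} \cite{Wo} and by {\sc Chamorro, Lemari\'e-Rieusset, \& Mayoufi} \cite{CLM}.

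%--------------------------------------------------------------------------
\section{Time reparametrizations of fluid motions}

This section explains the threshold $1/8$ and the way around it. It is formal and is not used in the proofs.

The estimates of \cite{OSS} come from testing the Euler-Lagrange equations with $u$. Besides the terms of the usual energy balance, this produces $\eps$ times
\begin{equation}\label{form}
a\cdot\partial_tu+2(a+\sigma b)\cdot b=2|a|^2+2\sigma|b|^2-a\cdot\partial_tu .
\end{equation}
This quadratic form in $(\partial_tu,b)$ is positive definite exactly when $\sigma>1/8$. For $\sigma=0$ the test is not even known to be admissible, since $b$ need not be square integrable.

The reason is that multiplying $u$ by a function of time changes the particle paths. One may instead let the particles run along the same paths with a different clock $\gamma(t)$. The new velocity and acceleration at time $\gamma(t)$ are
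\[
\frac{u(t)}{\gamma'(t)}\qquad\text{and}\qquad \frac{a(t)}{\gamma'(t)^2}-\frac{\gamma''(t)}{\gamma'(t)^3}\,u(t).
\]
This variation never separates $\partial_tu$ from $u\cdot\nabla u$. It yields an exact energy identity in which the last term of \eqref{form} is absent.

For the local energy inequality we need to know that $\eps\,a\cdot\partial_tu$ disappears in the limit also locally in space. To see this, we shift time inside a ball only and join the result to the unchanged field across a layer of width $\sqrt\eps$. The difficulty is that the condition $u\cdot\nabla u\in L^2$ is not stable under convex combinations.

%--------------------------------------------------------------------------
\section{Statement of the main results}

Let $n\ge2$ and let $\Omega\subset\R^n$ be open and bounded. Functions on $\Omega$ are extended by zero. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$, and $\|\cdot\|_q$ to $L^q(\Omega)$. Fix $s>n/2+1$ and let $H$, $V$, and $V_s$ be the closures of $\{v\in C_c^\infty(\Omega;\R^n):\div v=0\}$ in $L^2(\R^n)$, $H^1(\R^n)$, and $H^s(\R^n)$. Then
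\[
V_s\hookrightarrow V\hookrightarrow H\hookrightarrow V'\hookrightarrow V_s',
\]
and $V\hookrightarrow H$ is compact. Since $V_s\hookrightarrow W^{1,\infty}$, integrable fields define elements of $V_s'$. The Stokes operator is $\langle Av,\psi\rangle=(\nabla v,\nabla\psi)$.

Given $u_0\in H$, we take, as in \cite{OSS}, any $u_0^\eps\in V$ with
\begin{equation}\label{data}
u_0^\eps\to u_0\ \text{ in }H,\qquad \|\nabla u_0^\eps\|^2+\eps\|u_0^\eps\cdot\nabla u_0^\eps\|^2\le C_0\eps^{-1}.
\end{equation}
With the notation \eqref{ab}, the functional $I^\eps$ is considered on
\[
U^\eps=\big\{u\in L^2_{\rm loc}([0,\infty);V):\ a,\ \sigma b\in L^2_{\rm loc}([0,\infty);L^2),\ u(0)=u_0^\eps\big\}.
\]
Here $\partial_tu=a-b\in L^1_{\rm loc}([0,\infty);L^1)$, so that $u$ is continuous with values in $L^1$.

\begin{definition}[Leray-Hopf solutions]\label{def}
A weakly continuous $u:[0,\infty)\to H$ with $u\in L^2(0,\infty;V)$ and $\partial_tu\in L^2(0,\infty;V_s')$ is a \emph{Leray-Hopf solution} if $u(0)=u_0$,
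\begin{equation}\label{weak}
\partial_tu+u\cdot\nabla u+\nu Au=0\quad\text{in $V_s'$, a.e. in }(0,\infty),
\end{equation}
and the \emph{strong energy inequality}
\begin{equation}\label{SEI}
\|u(t_2)\|^2+2\nu\int_{t_1}^{t_2}\|\nabla u\|^2\,dt\le\|u(t_1)\|^2\qquad\text{for all }t_2\ge t_1
\end{equation}
holds for $t_1=0$ and for a.e. $t_1>0$.
\end{definition}

For $n\le4$ one has $u\cdot\nabla u\in L^1(0,\infty;V')$, and \eqref{weak} holds in $V'$.

\begin{theorem}[Convergence without stabilization]\label{thm:main}
Let $\sigma\ge0$. Then $I^\eps$ has a minimizer in $U^\eps$. Every sequence of minimizers $\ue$ with $\eps\to0$ has a subsequence such that
\begin{gather*}
\ue\weakly u\ \text{ in }L^2(0,\infty;V),\qquad \partial_t\ue\weakly\partial_tu\ \text{ in }L^2(0,\infty;V_s'),\\
\ue\to u\ \text{ in }L^2_{\rm loc}([0,\infty);H),\qquad \ue(t)\weakly u(t)\ \text{ in $H$ for all }t\ge0,
\end{gather*}
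where $u$ is a Leray-Hopf solution in the sense of Definition \ref{def}.
\end{theorem}

\begin{theorem}[Suitability]\label{thm:suit}
Let $n=3$ and $\sigma>0$, and let $\ue\to u$ as in Theorem \ref{thm:main}. Let $p\in L^{3/2}_{\rm loc}(\Omega\times(0,\infty))$ be such that \eqref{NS} holds in distributions. Then
\begin{equation}\label{m}
\nu|\nabla\ue-\nabla u|^2+2\eps|\partial_t\ue+\ue\cdot\nabla\ue|^2+2\eps\sigma|\ue\cdot\nabla\ue|^2\ \weaklystar\ m
\end{equation}
for a finite measure $m\ge0$ on $\Omega\times(0,\infty)$, and
\begin{equation}\label{LEI}
\partial_t\frac{|u|^2}2+\div\Big(\Big(\frac{|u|^2}2+p\Big)u\Big)-\nu\Delta\frac{|u|^2}2+\nu|\nabla u|^2=-m
\end{equation}
in distributions. In particular, $(u,p)$ is a suitable weak solution.
\end{theorem}

If $\partial\Omega$ is smooth, such a pressure always exists: by {\sc Sohr \& von Wahl} \cite{SvW}, every Leray-Hopf solution has a pressure in $L^{5/3}(\Omega\times(t_1,t_2))$ for all $0<t_1<t_2$. For arbitrary $\Omega$ we prove the pressure-free form \eqref{free} of \eqref{LEI}, which needs no assumption on $p$.

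By Theorem \ref{thm:suit} and \cite{CKN,Lin}, the interior singular set of every such limit has vanishing one-dimensional parabolic Hausdorff measure. Moreover, \eqref{m} expresses the energy defect of {\sc Duchon \& Robert} \cite{DR} in terms of the minimizers. In particular, $\nabla\ue\to\nabla u$ strongly in $L^2_{\rm loc}$ on every open set where $u$ satisfies the local energy equality. We do not know whether Theorem \ref{thm:suit} remains true for $\sigma=0$.

Theorem \ref{thm:main} is proved in Sections \ref{sec:min}--\ref{sec:conv}, and Theorem \ref{thm:suit} in Sections \ref{sec:loc}--\ref{sec:LEI}. The letters $c,C$ denote positive constants which may vary from line to line and do not depend on $\eps$.

%--------------------------------------------------------------------------
\section{Existence of minimizers}\label{sec:min}

For $u\in U^\eps$ we define the functions of time
\[
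E=\tfrac12\|u\|^2,\qquad N=\eps\|a\|^2+\eps\sigma\|b\|^2,\qquad D=\nu\|\nabla u\|^2,
\]
where terms containing $\sigma$ are omitted if $\sigma=0$. Thus
\[
2\eps I^\eps(u)=\int_0^\infty \e^{-t/\eps}(N+D)\,dt.
\]
The kinetic energy can be differentiated although $\partial_tu$ is merely integrable.

\begin{lemma}[Chain rule]\label{lem:chain}
If $u\in U^\eps$, then $u(t)\in H$ for all $t$, and $E$ is locally absolutely continuous on $[0,\infty)$ with $E'=(a,u)$.
\end{lemma}

\begin{proof}
Let $\beta_k(\xi)=k(\sqrt{k^2+|\xi|^2}-k)$. Then $|\nabla\beta_k(\xi)|\le\min\{k,|\xi|\}$, and $\beta_k(\xi)\uparrow|\xi|^2/2$, $\nabla\beta_k(\xi)\to\xi$ as $k\to\infty$. For a.e. $t$ we have $u\in H$ and $\beta_k(u)\in H^1$, so that
\[
\int_\Omega(\nabla\beta_k)(u)\cdot b\,dx=\int_\Omega u\cdot\nabla\big(\beta_k(u)\big)\,dx=0.
\]
As $u\in W^{1,1}(0,T;L^1)$ for every $T$, it follows that
\[
\int_\Omega\beta_k(u(T))\,dx=\int_\Omega\beta_k(u_0^\eps)\,dx+\int_0^T\!\!\int_\Omega(\nabla\beta_k)(u)\cdot a\,dx\,dt .
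\]
Monotone and dominated convergence give $E(T)=E(0)+\int_0^T(a,u)\,dt$. In particular, $u$ is locally bounded, hence weakly continuous, in $L^2$. It therefore takes all its values in $H$.
\end{proof}

\begin{proposition}[Existence of minimizers]\label{prop:ex}
For $\sigma\ge0$, the functional $I^\eps$ attains its minimum on $U^\eps$, and $\min I^\eps\le C\eps^{-1}$.
\end{proposition}

\begin{proof}
The bound follows from \eqref{data} by evaluating $I^\eps$ at the constant trajectory $u_0^\eps$. Let $u_k$ be a minimizing sequence and $T>0$. Then $u_k$ is bounded in $L^2(0,T;V)$, and $a_k$, $\sigma b_k$ are bounded in $L^2(0,T;L^2)$. By Lemma \ref{lem:chain}, $u_k$ is bounded in $L^\infty(0,T;H)$. Hence $b_k$ and $\partial_tu_k$ are bounded in $L^2(0,T;L^1)$.

By the Aubin-Lions lemma, a diagonal subsequence converges to some $u$ weakly in $L^2(0,T;V)$ and strongly in $L^2(0,T;H)$ for all $T$. Thus $b_k\weakly b$ in $L^1(\Omega\times(0,T))$. This identifies the weak $L^2$ limits of $a_k$ and $\sigma b_k$ as $a$ and $\sigma b$. It also gives $\partial_tu_k\weakly\partial_tu$ in $L^1$, so that $u(0)=u_0^\eps$. Weak lower semicontinuity on $(0,T)$, followed by $T\to\infty$, shows that $u$ is a minimizer.
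\end{proof}

%--------------------------------------------------------------------------
\section{Euler-Lagrange equations}

In this section and the next, $u=\ue$ is a minimizer and $\sigma\ge0$.

\begin{lemma}[Outer variations]\label{lem:EL}
Let $\varphi\in L^2(0,\infty;V)$ have compact support in $(0,\infty)$, and assume that $\partial_t\varphi$, $u\cdot\nabla\varphi$, $\varphi\cdot\nabla u$, $\varphi\cdot\nabla\varphi\in L^2(0,\infty;L^2)$. Then
\begin{equation}\label{EL}
\int_0^\infty\Big\{(a,\varphi+\eps\partial_t\varphi)+\nu(\nabla u,\nabla\varphi)+\eps(a+\sigma b,\,u\cdot\nabla\varphi+\varphi\cdot\nabla u)\Big\}\,dt=0.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\in\R$ we have $u+\lambda\e^{t/\eps}\varphi\in U^\eps$, and $\eps I^\eps(u+\lambda\e^{t/\eps}\varphi)$ is a polynomial in $\lambda$. Its derivative at $0$ is the left-hand side of \eqref{EL}.
\end{proof}

We next use the exponential average $K$ and its iterate,
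\[
Kf(t)=\int_t^\infty\frac{\e^{(t-\tau)/\eps}}{\eps}f(\tau)\,d\tau,\qquad K^2f(t)=\int_t^\infty\frac{(\tau-t)\,\e^{(t-\tau)/\eps}}{\eps^2}f(\tau)\,d\tau .
\]

\begin{proposition}[Energy identity]\label{prop:id}
Almost everywhere in $(0,\infty)$,
\begin{equation}\label{id}
E'+\tfrac12K(3N+D)+\tfrac12K^2(N+D)=0.
\end{equation}
In particular, the kinetic energy of every minimizer is nonincreasing.
\end{proposition}

\begin{proof}
Let $g\in C^\infty([0,\infty))$ with $g(0)=0$ and $g'\in C_c^\infty(0,\infty)$. For small $|\lambda|$, the map $\gamma(t)=t+\lambda g(t)$ is a diffeomorphism of $[0,\infty)$ which is the identity near $0$. Define $u_\lambda$ by $u_\lambda(\gamma(t))=u(t)/\gamma'(t)$. The associated fields \eqref{ab} satisfy
\[
b_\lambda\circ\gamma=\frac{b}{\gamma'^2},\qquad a_\lambda\circ\gamma=\frac{a}{\gamma'^2}-\frac{\gamma''}{\gamma'^3}\,u .
\]
Hence $u_\lambda\in U^\eps$. A change of variables and Lemma \ref{lem:chain} give
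\[
I^\eps(u_\lambda)=\int_0^\infty\e^{-\gamma/\eps}\Big\{\frac{N}{2\eps\gamma'^3}-\frac{\gamma''}{\gamma'^4}E'+\frac{\gamma''^2}{\gamma'^5}E+\frac{D}{2\eps\gamma'}\Big\}\,dt .
\]
The functions $g,g',g''$ are bounded. By the Poincar\'e inequality, $E$ and $|E'|$ are integrable against $\e^{-t/\eps}$, as are $N$ and $D$. We may thus differentiate at $\lambda=0$ and obtain
\begin{equation}\label{inner}
\int_0^\infty\e^{-t/\eps}\Big\{g''E'+\frac{g'}{2\eps}(3N+D)+\frac{g}{2\eps^2}(N+D)\Big\}\,dt=0.
\end{equation}

Now let $0\le\theta\in C_c^\infty(0,\infty)$ and $g(t)=\int_0^t(t-\tau)\e^{\tau/\eps}\theta(\tau)\,d\tau$. Choose a nonincreasing $\zeta\in C_c^\infty([0,\infty))$ equal to $1$ near $0$, and define $g_k$ by $g_k(0)=0$ and $g_k'(t)=\zeta(t/k)g'(t)$. Then $0\le g_k\uparrow g$, $0\le g_k'\uparrow g'$, and $g_k''\to g''$ uniformly. Since \eqref{inner} holds for $g_k$, it holds for $g$ by monotone convergence, with all terms finite. By Tonelli's theorem, this is \eqref{id} tested with $\theta$.
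\end{proof}

%--------------------------------------------------------------------------
\section{A-priori estimates}

\begin{proposition}[Energy estimate]\label{prop:en}
Let $W(y)=1-(1+y)\e^{-y}$. For all $0\le t_1\le t_2$,
\begin{equation}\label{en}
E(t_2)+\int_{t_1}^{t_2}W\Big(\frac{t-t_1}\eps\Big)(2N+D)\,dt\le E(t_1).
\end{equation}
Moreover, $\sup_tE(t)+\int_0^\infty(N+D)\,dt\le C$.
\end{proposition}

\begin{proof}
For $f\ge0$ and $y=(t-t_1)/\eps$, Tonelli's theorem gives
\[
\int_{t_1}^{t_2}Kf\,dt\ge\int_{t_1}^{t_2}(1-\e^{-y})f\,dt,\qquad\int_{t_1}^{t_2}K^2f\,dt\ge\int_{t_1}^{t_2}W(y)f\,dt .
\]
As $1-\e^{-y}\ge W(y)\ge0$, integration of \eqref{id} yields \eqref{en}. Since $W(y)+\e^{-y}\ge1/2$, the choice $t_1=0$ and Proposition \ref{prop:ex} give
\[
\frac12\int_0^\infty(N+D)\,dt\le E(0)+2\eps I^\eps(u)\le C.\qedhere
\]
\end{proof}

\begin{proposition}[Dual estimate]\label{prop:dual}
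We have $\|\partial_tu\|_{L^2(0,\infty;V_s')}\le C$.
\end{proposition}

\begin{proof}
For $\psi\in V_s$ set $\langle f^\eps,\psi\rangle=\eps(a+\sigma b,\,u\cdot\nabla\psi+\psi\cdot\nabla u)$. By Proposition \ref{prop:en},
\begin{equation}\label{small}
\|f^\eps\|_{L^1(0,\infty;V_s')}+\|\eps a\|_{L^2(0,\infty;L^2)}\le C\sqrt\eps .
\end{equation}
Lemma \ref{lem:EL} applies to $\varphi=\theta(t)\psi$ with $\theta\in C_c^\infty(0,\infty)$ and gives
\begin{equation}\label{ODE}
\eps\partial_ta=a+\nu Au+f^\eps\quad\text{in }\mathcal D'(0,\infty;V_s').
\end{equation}
As $a\in L^2(0,\infty;V_s')$, it follows that $a=-K(\nu Au+f^\eps)$ in $V_s'$. The convolution kernel of $K$ has $L^1$ norm $1$ and $L^2$ norm $(2\eps)^{-1/2}$. By Young's inequality and \eqref{small}, $a$ is bounded in $L^2(0,\infty;V_s')$. So is $b$, because $\|b\|_1\le\|u\|\,\|\nabla u\|$.
\end{proof}

The remaining estimates are needed for Theorem \ref{thm:suit} only. Put
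\[
\delta=\sqrt\eps,\qquad X[v]=(\delta\,\partial_tv,\ \delta\,v\cdot\nabla v,\ \nabla v),\qquad X=X[u].
\]
If $\sigma>0$, then $X$ is bounded in $L^2(\Omega\times(0,\infty))$ by Proposition \ref{prop:en}. In this case, every compact linear map $\mathcal C:H\to L^2$ satisfies
\begin{equation}\label{cpt}
\delta\,\|\mathcal C\partial_t\ue\|_{L^2(0,\infty;L^2)}\to0\quad\text{as }\eps\to0.
\end{equation}
This follows from Proposition \ref{prop:dual} and Ehrling's inequality $\|\mathcal Cv\|\le\kappa\|v\|+C_\kappa\|v\|_{V_s'}$, valid for every $\kappa>0$.

We use the following case of \cite[Thm.~2.3]{Se}. If $\mathsf T:\R^3\to\R^{3\times3}$ is bounded, compactly supported, symmetric, and positive semidefinite, and its row-wise divergence is integrable, then
\begin{equation}\label{serre}
\int(\det\mathsf T)^{1/2}\,dx\le C\Big(\int|\div\mathsf T|\,dx\Big)^{3/2}.
\end{equation}

\begin{proposition}[Higher integrability]\label{prop:hi}
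If $n=3$ and $\sigma>0$, then
\begin{equation}\label{hi}
\sup_{t\ge0}\|u(t)\|_{7/2}\le C\delta^{-4/7}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi=\min\{|u|,k\}$. At a.e. fixed time, consider
\[
\mathsf T=\xi^6|u|^{-2}\,u\otimes u+\delta^{-1}\xi^5\,{\rm Id},\qquad\text{for which}\quad\det\mathsf T\ge\delta^{-2}\xi^{16}.
\]
The divergence of the first summand is $u\cdot\nabla(\xi^6|u|^{-2}u)$. Since $\big|u\cdot\nabla|u|\big|\le|b|$, we find
\[
|\div\mathsf T|\le5\xi^4\big(|b|+\delta^{-1}|\nabla u|\big)\le C\delta^{-1}\xi^4|X| .
\]
Thus \eqref{serre} gives $\delta^{-1}\|\xi\|_8^8\le C\delta^{-3/2}\|\xi\|_8^6\|X\|^{3/2}$, that is, $\|\xi\|_8^{4/3}\le C\delta^{-1/3}\|X\|$.

The function $Z(t)=\int_\Omega\xi^{7/2}dx$ is bounded, locally absolutely continuous, and integrable on $(0,\infty)$. By H\"older's inequality,
\[
|Z'|\le\frac72\|\partial_tu\|\Big(\int_\Omega\xi^5dx\Big)^{1/2}\le\frac72\|\partial_tu\|\,\|\xi\|_8^{4/3}Z^{1/3}\le C\delta^{-4/3}\|X\|^2Z^{1/3}.
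\]
Integrating from $t$ to $\infty$ we obtain $\sup Z\le C\delta^{-4/3}(\sup Z)^{1/3}$, so that $\sup Z\le C\delta^{-2}$. Now let $k\to\infty$.
\end{proof}

%--------------------------------------------------------------------------
\section{Convergence}\label{sec:conv}

We now prove Theorem \ref{thm:main}. Minimizers exist by Proposition \ref{prop:ex}. Propositions \ref{prop:en} and \ref{prop:dual} and the Aubin-Lions lemma give the first three convergences along a subsequence. Since $\ue(t)=u_0^\eps+\int_0^t\partial_t\ue\,d\tau$ in $V_s'$ and $\ue(t)$ is bounded in $H$, we also have $\ue(t)\weakly u(t)$ in $H$ for all $t$. Here $u$ is weakly continuous in $H$ and $u(0)=u_0$.

The strong convergence of $\ue$ and the weak convergence of $\nabla\ue$ imply that $\ue\cdot\nabla\ue\weakly u\cdot\nabla u$ in $L^1(\Omega\times(0,T))$ for all $T$. By \eqref{small} we can pass to the limit in \eqref{ODE} and obtain \eqref{weak}.

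Along a further subsequence, $\ue(t_1)\to u(t_1)$ in $H$ for a.e. $t_1$. By \eqref{data} this also holds for $t_1=0$. For such $t_1$ and any $t_2\ge t_1$, the weights in \eqref{en} tend to $1$ pointwise and boundedly. Hence
\[
W\big((t-t_1)/\eps\big)^{1/2}\,\nabla\ue\weakly\nabla u\quad\text{in }L^2(t_1,t_2;L^2).
\]
Dropping $N$ in \eqref{en} and using weak lower semicontinuity, we arrive at \eqref{SEI}. \qed

%--------------------------------------------------------------------------
\section{Localized variations in time}\label{sec:loc}

From now on $n=3$, $\sigma>0$, and $\eps$ runs through a sequence as in Theorem \ref{thm:main}. Extend $X=X[\ue]$ by zero to $\R^4$. Let $F(x,t)$ be the supremum over $\rho>0$ of the means of $|X|$ on
\[
\{(x',t'):|x'-x|^2+|t'-t|^2/\eps<\rho^2\}.
\]
Then $|X|\le F$ a.e. After a dilation of time, the Hardy-Littlewood theorem gives $\|F\|_{L^2(\R^4)}\le C$. Passing to a subsequence, we may assume that \eqref{m} holds and that
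\[
F^2\weaklystar\mu,\qquad\eps\,a\cdot\partial_t\ue\weaklystar\omega
\]
for finite measures $\mu,\omega$ on $\R^4$. This section proves the following.

\begin{proposition}[Vanishing of the indefinite term]\label{prop:omega}
$\omega=0$ in $\Omega\times(0,\infty)$.
\end{proposition}

We again write $u=\ue$. Fix $0\le\theta\in C_c^\infty(0,\infty)$ and a point of $\Omega$, which we take as the origin. For $R>0$ define
\begin{gather*}
\Sigma=\{R<|x|<R+3\delta\},\qquad\Sigma'=\{R+\delta<|x|<R+2\delta\},\\
\Lambda(R,t)=\int_{\partial\Sigma}F^2\,d\mathcal H^2+\frac1\delta\int_\Sigma F^2\,dx .
\end{gather*}
Then $\int_0^\infty\!\int_\R\Lambda\,dt\,dR\le5\|F\|_{L^2(\R^4)}^2$. By Fatou's lemma, for a.e. $R<\operatorname{dist}(0,\partial\Omega)$ there is a subsequence, depending on $R$, for which
\begin{equation}\label{good}
\int_\R\Lambda(R,t)\,dt\le C\qquad\text{and}\qquad\mu(\partial B_R\times\R)=0.
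\end{equation}
We fix such a radius and subsequence, and a concentric ball $B$ with $B_R\Subset B\Subset\Omega$. For $t_0\in\operatorname{supp}\theta$ and $\eps$ small, set
\[
J=(t_0-2\eps,t_0+3\eps),\qquad J'=(t_0,t_0+\eps),\qquad S=S(t_0)=\int_J\Lambda(R,t)\,dt .
\]
Constants are independent of $t_0$. By \eqref{good},
\begin{equation}\label{S}
S\le C,\qquad\frac1\eps\int S(t_0)\,dt_0\le C.
\end{equation}

Let $\eta\in C_c^\infty(B_1)$ be a radial mollifier on $\R^3$ and $\eta_\rho=\rho^{-3}\eta(\cdot/\rho)$.

\begin{lemma}[Smoothing in a layer]\label{lem:smooth}
There are an absolute constant $r_0\in(0,1)$ and a solenoidal $\tilde u\in H^1(\R^3\times(0,\infty))$ such that $\tilde u=u$ outside $\Sigma\times J$, $\tilde u=\eta_{r_0\delta}*u$ on $\Sigma'\times J'$, $\|\tilde u(t)\|_{7/2}\le C\delta^{-4/7}$, and
\begin{equation}\label{smooth}
\int_{\Sigma\times J}\eps|\partial_t\tilde u|^2+|\nabla\tilde u|^2\le C\delta S,\qquad\int_{\Sigma\times J}\eps|\tilde u|^2|\nabla\tilde u|^2\le C\delta^{1/7}S .
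\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: Rescaling.} We pass to the variables $x/\delta$, $(t-t_0)/\eps$ and to the functions $\delta u$, $\eps F$, keeping the notation. Now $\Sigma$ has width $3$ and inner radius at least $1$, $J=(-2,3)$, and $F$ dominates the usual maximal function of $|\nabla_{x,t}u|$ in $\R^4$. Furthermore,
\[
\int_{\partial\Sigma\times J}F^2+\int_{\Sigma\times J}F^2=S,\qquad\|u(t)\|_{7/2}\le C\delta^{-3/7},
\]
the latter by \eqref{hi}. In these variables \eqref{smooth} reads
\begin{equation}\label{smooth1}
\int_{\Sigma\times J}|\nabla_{x,t}\tilde u|^2\le CS,\qquad\int_{\Sigma\times J}|\tilde u|^2|\nabla\tilde u|^2\le C\delta^{-6/7}S .
\end{equation}

Choose $t_-\in(-2,-1)$ and $t_+\in(2,3)$ with $\int_\Sigma F^2(x,t_\pm)\,dx\le S$. The set $G=\Sigma\times(t_-,t_+)$ then satisfies $\int_{\partial G}F^2\,d\mathcal H^3\le3S$. Let $d$ be the distance to $\R^4\setminus G$, so that $d\le3/2$ everywhere and $d\ge1$ on $\Sigma'\times J'$. Truncating smoothly and scaling the regularized distance of \cite[Ch.~VI, Thm.~2]{Stein}, we get a Lipschitz function $r$ on $\R^4$, smooth in $G$, with
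\[
cd\le r\le d/4,\qquad|\nabla_{x,t}r|\le1/4,\qquad|\nabla^2_{x,t}r|\le C/d,\qquad r=r_0\ \text{ on }\{d\ge1\}.
\]
All these constants are absolute.

{\it Step 2: Definition of $\tilde u$.} For $\ell\in C_c^\infty(B_1)$ write $[\ell]_\rho(x,t)=\int\ell(y)u(x+\rho y,t)\,dy$. With $r=r(x,t)$, set
\begin{align*}
\tilde u(x,t)&=\int\eta(y)\big((1+y\cdot\nabla r)\,{\rm Id}-y\otimes\nabla r\big)\,u(x+ry,t)\,dy=[\eta]_r+M\nabla r,\\
M_{ij}&=\int\eta(y)\,\big(y_j\,u_i(x+ry,t)-y_i\,u_j(x+ry,t)\big)\,dy .
\end{align*}
For $|y|\le1$, the maps $x\mapsto x+ry$ of $\R^3$ and $(x,t)\mapsto(x+ry,t)$ of $\R^4$ are uniformly bi-Lipschitz and equal the identity outside $G$. The integrand defining $\tilde u$ is $\eta(y)$ times the Piola transform of $u(t)$ under the first map. Hence $\div\tilde u=0$ and $\|\tilde u(t)\|_{7/2}\le C\|u(t)\|_{7/2}$. Clearly $\tilde u=u$ outside $G$ and $\tilde u=\eta_{r_0}*u$ on $\Sigma'\times J'$.

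Since $\int y\,\eta\,dy=0$, we may replace $u(x+ry,t)$ in $M$ by
\[
u(x+ry,t)-u(x,t)=r\int_0^1(y\cdot\nabla u)(x+\vartheta ry,t)\,d\vartheta .
\]
The chain rule and a change of variables show that $[\eta]_r$ is of class $H^1$ across $\partial G$ and that
\[
\int_G|\nabla_{x,t}([\eta]_r)|^2+|\nabla_{x,t}M|^2+|M|^2/d^2\le C\int_G|\nabla_{x,t}u|^2\le CS .
\]
Thus $M\nabla r\in H^1(G)$ and $M\nabla r/d\in L^2(G)$, whence $M\nabla r\in H^1_0(G)$. This gives $\tilde u\in H^1$ and the first bound in \eqref{smooth1}.

{\it Step 3: The quartic term.} Let $z\in G$, and let $h_\rho$ be the mean of $|\nabla_{x,t}u|$ on the ball of $\R^4$ with center $z$ and radius $2\rho\le2$. The trace and Poincar\'e inequalities in $W^{1,1}$ of this ball give
\[
|[\ell]_\rho(z)|\le C_\ell\,\rho\,h_\rho\qquad\text{whenever }\int\ell\,dy=0 .
\]
This applies to the entries of $M$. For any $\ell$, it also applies to $\partial_{x_j}[\ell]_\rho=-\rho^{-1}[\partial_j\ell]_\rho$ and $\partial_\rho[\ell]_\rho=-\rho^{-1}[\div(y\ell)]_\rho$. Since $|[\eta]_1|\le C\delta^{-3/7}$, we obtain
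\begin{equation}\label{ptw}
|\nabla\tilde u(z)|\le Ch_r,\qquad|\tilde u(z)|\le C\delta^{-3/7}+C\int_r^1h_\rho\,d\rho+Crh_r .
\end{equation}

Let $z'\in\partial G$ be nearest to $z$ and let $r\le\rho\le1$. As $|z-z'|\le C\rho$, we have $h_\rho\le CF(z'')$ for all $z''\in\partial G$ with $|z''-z'|<\rho$. These points form a set of $\mathcal H^3$-measure at least $c\rho^3$. Taking $z''=z'$, or averaging over $z''$, we get
\[
h_\rho\le C\alpha(\rho),\qquad\alpha(\rho):=\min\{F(z'),\,S^{1/2}\rho^{-3/2}\}.
\]
The function $\alpha$ is nonincreasing, and
\[
\int_0^\infty\alpha\,d\rho=3F(z')^{1/3}S^{1/3},\qquad\int_0^\infty\alpha^2\,d\rho=\tfrac32F(z')^{4/3}S^{1/3}.
\]
Consequently, \eqref{ptw} yields
\[
|\tilde u(z)|^2|\nabla\tilde u(z)|^2\le C\delta^{-6/7}F(z')^2+CF(z')^{2/3}S^{2/3}\,\alpha(d(z))^2 .
\]
Split $G$ according to which of its four faces is nearest. On each part, $(z',d)$ are coordinates with bounded Jacobian. Integrating first in $d\in(0,3/2)$, we find
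\[
\int_G|\tilde u|^2|\nabla\tilde u|^2\le C(\delta^{-6/7}+S)\int_{\partial G}F^2\,d\mathcal H^3 .
\]
As $S\le C$, this is the second bound in \eqref{smooth1}.
\end{proof}

Fix $g\in C_c^\infty(0,1)$ with $\int\e^{-y}g\,dy=1$, and hence $\int\e^{-y}g'\,dy=1$. For $|\lambda|\sup|g'|\le1/2$, let
\[
\gamma(t)=t+\lambda\eps\,g\big((t-t_0)/\eps\big).
\]
This map preserves $J'$ and is the identity elsewhere. For any field $v$, define $v^\gamma$ by $v^\gamma(x,\gamma(t))=v(x,t)$. We would like to compare $u$ with the field which equals $u^\gamma$ in $B_R$ and $u$ outside. That field is not admissible, but we can approximate
\[
X^*=X[u^\gamma]\ \text{ in }B_R,\qquad X^*=X[u]\ \text{ in }\Omega\setminus B_R .
\]

\begin{lemma}[Competitor]\label{lem:comp}
For each $t_0\in\operatorname{supp}\theta$ there is $\hat u\in U^\eps$, equal to $u$ for $t\notin J$, with
\[
\int_J\|X[\hat u]-X^*\|^2\,dt\le e^\eps(t_0).
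\]
Here $e^\eps$ is measurable and $\eps^{-1}\int\theta\,e^\eps\,dt_0\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
{\it Step 1: Interpolation.} Take $\phi\in C_c^\infty(B_{R+2\delta};[0,1])$ with $\phi=1$ on $B_{R+\delta}$ and $|\nabla\phi|\le C/\delta$. Set
\[
w=\tilde u^\gamma-\tilde u,\qquad v=\tilde u+\phi w .
\]
Then $X[v]=X^*$ for $x\notin\Sigma$, and $w=0$ for $t\notin J'$. On $\Sigma'\times J'$ we have $w=\eta_{r_0\delta}*(u^\gamma-u)$. Therefore
\begin{equation}\label{w}
\|w(t)\|_{L^2(\Sigma')}^2+\delta^3\|w(t)\|_{L^\infty(\Sigma')}^2\le C\eps\int_{\Sigma\times J'}|\partial_tu|^2\le C\delta S .
\end{equation}
Together with \eqref{smooth} and $|J'|=\delta^2$, this gives
\begin{equation}\label{v1}
\int_{\Sigma\times J}\eps|\partial_tv|^2+|\nabla v|^2\le C\delta S .
\end{equation}
On $\Sigma'\times J'$, \eqref{hi} gives $|v|\le C\delta^{-6/7}\delta^{-4/7}$, that is, $\eps|v|^2\le C\delta^{-6/7}$. On the rest of $\Sigma\times J$, $v$ coincides with $\tilde u$ or with $\tilde u^\gamma$. Using \eqref{smooth}, \eqref{v1}, and $\int_{\Sigma\times J}|X^*|^2\le\delta S$, we conclude that
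\begin{equation}\label{v2}
\int_J\|X[v]-X^*\|^2\,dt\le C\delta^{1/7}S .
\end{equation}

{\it Step 2: Restoring incompressibility.} Let $\cB$ be the Bogovski\u{\i} operator of the ball $B$, see \cite[Sec.~III.3]{Ga} and \cite{CM}. For $f\in L^q(B)$ with zero mean, $1<q<\infty$, it satisfies $\cB f\in W_0^{1,q}(B)$ and
\[
\div\cB f=f,\qquad\|\nabla\cB f\|_q\le C_q\|f\|_q,\qquad|\cB f(x)|\le C\int\frac{|f(y)|}{|x-y|^2}\,dy .
\]
Moreover, $\cB\div$ extends from $H_0^1(B)$ to a bounded operator on $L^2(B)$. Define
\[
f=\div(\phi w)=w\cdot\nabla\phi,\qquad\psi=-\cB f,\qquad\hat u=v+\psi .
\]
Then $\hat u-u$ is solenoidal and vanishes outside $B\times J$. The estimates below show in particular that $X[\hat u]\in L^2$, so that $\hat u\in U^\eps$.

The function $f$ is supported in $\overline{\Sigma'}$. By \eqref{w} and interpolation,
\[
\|f(t)\|_q^2\le CS\delta^{6/q-4}\qquad\text{for }2\le q\le\infty .
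\]
Taking $q=2$ and $q=14/3$ we obtain
\begin{equation}\label{psi1}
\begin{gathered}
\int_J\|\nabla\psi\|^2\,dt\le C\delta S,\\
\eps\int_J\|v\cdot\nabla\psi\|^2\,dt\le\eps\int_J\|v\|_{7/2}^2\|\nabla\psi\|_{14/3}^2\,dt\le C\delta^{4-8/7-19/7}S=C\delta^{1/7}S .
\end{gathered}
\end{equation}
Splitting the kernel at $|x-y|=\delta$ gives $|\psi|\le C\delta\|f\|_\infty+C\delta^{-1/2}\|f\|$. If $\big||x|-R\big|\ge4\delta$, the Cauchy-Schwarz inequality gives $|\psi(x)|\le C\big||x|-R\big|^{-1/2}\|f\|$. Since $S\le C$, it follows that
\[
\eps|\psi|^2\le C\beta,\qquad\beta(x):=\frac{\delta}{\delta+\big||x|-R\big|}.
\]
By \eqref{v1} and \eqref{psi1},
\begin{equation}\label{psi2}
\eps\int_J\|\psi\cdot\nabla(v+\psi)\|^2\,dt\le C\delta S+C\int_{\Omega\times J}\beta F^2 .
\end{equation}

It remains to estimate $\partial_t\psi$. Given $\kappa\in(0,R)$, let $\zeta\in C_c^\infty(B_R;[0,1])$ equal $1$ on $B_{R-\kappa}$. Since $w=u^\gamma-u$ in $B_R$,
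\[
-\partial_t\psi=\cB\div\big((\phi-\zeta)\partial_tw\big)+\mathcal C_\kappa\,\partial_t(u^\gamma-u),
\]
where $\mathcal C_\kappa\xi=\cB(\xi\cdot\nabla\zeta)$ is compact from $H$ to $L^2$. Hence, with $C$ independent of $\kappa$,
\begin{equation}\label{psi3}
\eps\int_J\|\partial_t\psi\|^2\,dt\le C\delta S+C\int_{(B_R\setminus B_{R-\kappa})\times J}F^2+C\eps\int_J\|\mathcal C_\kappa\partial_tu\|^2\,dt .
\end{equation}

{\it Step 3: Averaging in $t_0$.} We have
\[
X[\hat u]-X[v]=\big(\delta\partial_t\psi,\ \delta\,v\cdot\nabla\psi+\delta\,\psi\cdot\nabla(v+\psi),\ \nabla\psi\big).
\]
Thus $\int_J\|X[\hat u]-X^*\|^2dt\le e^\eps_\kappa(t_0)$, where $e^\eps_\kappa$ is a fixed multiple of the sum of the right-hand sides of \eqref{v2}--\eqref{psi3}. Multiply by $\theta(t_0)/\eps$, integrate in $t_0$, and let $\eps\to0$.

The terms containing $S$ vanish by \eqref{S}, and the one containing $\mathcal C_\kappa$ vanishes by \eqref{cpt}. The one containing $\beta$ vanishes by \eqref{good}, because $\beta\le1$ and $\beta\to0$ uniformly away from $\partial B_R$. Therefore
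\[
\limsup_{\eps\to0}\frac1\eps\int\theta\,e^\eps_\kappa\,dt_0\le C\mu\big((\overline{B_R}\setminus B_{R-\kappa})\times\R\big).
\]
By \eqref{good}, this tends to $0$ with $\kappa$. We take $e^\eps=\inf_{j\ge2}e^\eps_{R/j}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:omega}]
Write $\eps I^\eps(v)=\iint\e^{-t/\eps}Q(X[v])\,dx\,dt$, where
\[
Q(X)=\tfrac12|X_1+X_2|^2+\tfrac\sigma2|X_2|^2+\tfrac\nu2|X_3|^2,
\]
and let $y=(t-t_0)/\eps$. The inequality $I^\eps(u)\le I^\eps(\hat u)$ and Lemma \ref{lem:comp} imply
\begin{equation}\label{compare}
0\le\int_{B_R\times J'}\e^{-y}\big\{Q(X[u^\gamma])-Q(X)\big\}+Ce^\eps+C\Big(e^\eps\int_J\|X\|^2dt\Big)^{1/2}.
\end{equation}
After substituting $\gamma(t)$ for $t$ in the term containing $u^\gamma$, the integrand becomes
\begin{multline*}
\e^{-y-\lambda g}(1+\lambda g')\,Q\Big(\frac{X_1}{1+\lambda g'},X_2,X_3\Big)-\e^{-y}Q(X)\\
=\lambda\e^{-y}\big\{(g'-g)\,Q(X)-g'\,\eps\,a\cdot\partial_tu\big\}+O(\lambda^2|X|^2),
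\end{multline*}
with $g$ and $g'$ evaluated at $y$.

Multiply \eqref{compare} by $\theta(t_0)/\eps$ and integrate in $t_0$. The last two terms tend to zero by Lemma \ref{lem:comp} and the Cauchy-Schwarz inequality. In the first term, at fixed $t$, we are integrating over $y\in(0,1)$ against $\theta(t-\eps y)=\theta(t)+O(\eps)$. Since $\int\e^{-y}(g'-g)\,dy=0$ and $\int\e^{-y}g'\,dy=1$, we obtain
\[
0\le-\lambda\int_{B_R\times\R}\theta\,\eps\,a\cdot\partial_tu\,dx\,dt+C\lambda^2+o(1).
\]
As $|\eps\,a\cdot\partial_tu|\le CF^2$ and $\mu(\partial B_R\times\R)=0$, the integral converges to $\omega_\theta(B_R)$, where $\omega_\theta$ is the spatial marginal of $\theta\omega$. Letting $\lambda\to0$ from both sides gives $\omega_\theta(B_R)=0$.

This holds for every center in $\Omega$ and a.e. admissible radius. Hence the convolutions of $\omega_\theta$ with radial mollifiers vanish wherever they are defined in $\Omega$, and $\omega_\theta=0$ in $\Omega$. Since $\theta$ is arbitrary, the assertion follows.
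\end{proof}

%--------------------------------------------------------------------------
\section{Local energy balance}\label{sec:LEI}

We finally prove Theorem \ref{thm:suit}. Now $u$ denotes the limit, while $a,b$ refer to $\ue$. Fix $\phi\in C_c^\infty(\Omega)$ and $\theta\in C_c^\infty(0,\infty)$, and let $\Phi=\theta\phi$.

{\it Step 1: A symmetric solenoidal substitute for multiplication by $\phi$.} Let $\Gamma=1/(4\pi|x|)$ and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\operatorname{supp}\phi$. For $w\in L^2$ supported in $\operatorname{supp}\phi$, put
\[
Pw=\curl\big(\chi\curl(\Gamma*w)\big)=w+\chi\nabla\div(\Gamma*w)+\nabla\chi\times\curl(\Gamma*w).
\]
For $v\in H$, an integration by parts gives
\[
(Pw,v)=(w,v)+\big(\nabla\chi\times\curl(\Gamma*w)-\div(\Gamma*w)\nabla\chi,\ v\big)=(w,v+Yv).
\]
The integral operator $Y$ has a smooth kernel near $\operatorname{supp}\phi$, since this set is disjoint from $\operatorname{supp}\nabla\chi$. Define
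\[
\cL v=P\big(\phi(v+Yv)\big),\qquad\cR v=\cL v-\phi v .
\]
The operator $\cL$ is bounded on $H$ and on $V$, and $(\cL v,v')=(\phi(v+Yv),v'+Yv')$ for $v,v'\in H$. Thus the bilinear forms of $\cL$ and $\cR$ are symmetric on $H$. Since $\div(\phi v)=v\cdot\nabla\phi$,
\[
\cR v=\phi Yv+\chi\nabla\Gamma*\big(v\cdot\nabla\phi+\div(\phi Yv)\big)+\nabla\chi\times\curl\big(\Gamma*(\phi(v+Yv))\big).
\]
This field is supported in $\operatorname{supp}\chi$. By $\div\cL v=0$ and the Calder\'on-Zygmund inequality,
\begin{equation}\label{R}
\div\cR v=-v\cdot\nabla\phi,\qquad\|\cR v\|_{W^{1,q}}\le C_q\|v\|_q\quad(v\in H\cap L^q,\ 2\le q<\infty).
\end{equation}

{\it Step 2: Testing.} By \eqref{hi}, \eqref{R}, and $W_0^{1,7/2}\hookrightarrow L^\infty$,
\[
\|\cR\ue\|_\infty+\|\nabla\cR\ue\|_3+\|\ue\|_3\le C\delta^{-4/7}.
\]
As $V\hookrightarrow L^6$, it follows that
\begin{equation}\label{err}
\|\ue\cdot\nabla\cL\ue-\phi b\|+\|\cL\ue\cdot\nabla\ue-\phi b\|\le C\delta^{-4/7}\|\nabla\ue\| .
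\end{equation}
The field $\cL\ue\cdot\nabla\cL\ue=\phi\,\ue\cdot\nabla\cL\ue+\cR\ue\cdot\nabla\cL\ue$ is therefore square integrable as well, and $\varphi=\theta\cL\ue$ is admissible in Lemma \ref{lem:EL}.

The errors \eqref{err} contribute $O(\delta^{3/7})$ to \eqref{EL}. The terms $\eps\theta'(a,\cL\ue)$ and $\eps\theta(a,\cR\partial_t\ue)$ contribute $o(1)$, by \eqref{small} and \eqref{cpt}. In view of the algebraic identity \eqref{form}, we get
\begin{multline}\label{tested}
\int_0^\infty\theta\big\{(a,\cL\ue)+\nu(\nabla\ue,\nabla\cL\ue)\big\}\,dt\\
+\eps\iint\Phi\,\big(2|a|^2+2\sigma|b|^2-a\cdot\partial_t\ue\big)\,dx\,dt\ \to\ 0 .
\end{multline}
Symmetry of $\cL$ and integration by parts give
\begin{align*}
(a,\cL\ue)&=\frac12\frac{d}{dt}(\ue,\cL\ue)-\int_\Omega\Big\{\frac{|\ue|^2}2\,\ue\cdot\nabla\phi+\ue\otimes\ue:\nabla\cR\ue\Big\}dx,\\
(\nabla\ue,\nabla\cL\ue)&=\int_\Omega\Big\{\phi|\nabla\ue|^2-\frac{|\ue|^2}2\Delta\phi+\nabla\ue:\nabla\cR\ue\Big\}dx .
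\end{align*}
The energy estimate bounds $\ue$ in $L^{10/3}(\Omega\times(0,\infty))$. Hence $\ue\to u$ and, by \eqref{R}, $\nabla\cR\ue\to\nabla\cR u$ strongly in $L^3(\Omega\times(0,T))$ for all $T$. Moreover, $|\nabla\ue|^2-|\nabla\ue-\nabla u|^2\weakly|\nabla u|^2$ in $L^1$. Using \eqref{m} and Proposition \ref{prop:omega}, we pass to the limit in \eqref{tested} and find
\begin{equation}\label{free}
\iint\Big\{\nu|\nabla u|^2\Phi-\frac{|u|^2}2\big(\partial_t\Phi+u\cdot\nabla\Phi+\nu\Delta\Phi\big)\Big\}dx\,dt+\Pi=-\int\Phi\,dm,
\end{equation}
where
\[
\Pi=\iint\Big\{-\frac{\theta'}2\,u\cdot\cR u+\theta\,(\nu\nabla u-u\otimes u):\nabla\cR u\Big\}dx\,dt .
\]
No pressure has been used so far.

{\it Step 3: The pressure.} Let $p$ be as in Theorem \ref{thm:suit}, and let a subscript $h$ denote mollification in time. We mollify \eqref{NS} and test with $\theta\cR u_h$. This is allowed, because $\theta\cR u_h$ has compact support and gradient in $L^3$, while $\nabla u$, $u\otimes u$, and $p$ belong to $L^{3/2}_{\rm loc}$. By symmetry,
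\[
(\partial_tu_h,\cR u_h)=\frac12\frac d{dt}(u_h,\cR u_h).
\]
Letting $h\to0$ and using \eqref{R}, we obtain
\[
\Pi=\iint\theta\,p\,\div\cR u\,dx\,dt=-\iint p\,u\cdot\nabla\Phi\,dx\,dt .
\]
Thus \eqref{free} is \eqref{LEI} tested with $\theta\phi$. Such products span a dense subspace of the test functions, so \eqref{LEI} holds. Finally, \eqref{LEI} determines $m$ in terms of $(u,p)$. Hence \eqref{m} holds without the extraction made in Section \ref{sec:loc}. \qed

%--------------------------------------------------------------------------
\end{document}
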